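\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\sfl}{sf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the spectral flow bifurcation theorem\\ for continuous families of $C^2$ functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Pejsachowicz and Waterstraat states that, for a continuous family of $C^2$ functionals with Fredholm Hessians, a non-zero spectral flow along the trivial branch forces bifurcation of critical points, and it bounds the number of bifurcation points from below. We give a short, self-contained proof. It uses no cogredient parametrix, no Galerkin approximation, and neither the Conley index nor the theory of critical groups. The problem is reduced to finite dimensions along a moving subspace, and the reduced problem is settled by running the gradient flow for a short time.
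\end{abstract}

\section{Introduction}

Let $U$ be an open neighborhood of $0$ in a real Hilbert space $H$ and let $I=[a,b]$. A function $\psi\colon I\times U\to\R$ is a \emph{continuous family of $C^2$ functionals} if every $\psi_\la=\psi(\la,\cdot)$ is $C^2$ and both $\nabla\psi_\la(u)$ and $D\nabla\psi_\la(u)$ are norm continuous in $(\la,u)$. Throughout, $0$ is a critical point of every $\psi_\la$, and $L_\la=D\nabla\psi_\la(0)$ denotes the Hessian at this point.

\begin{defi}
A parameter $\la_*\in I$ is a \emph{bifurcation point} of $\psi$ if $(\la_*,0)$ is a limit of points $(\la,u)$ with $u\neq0$ and $\nabla\psi_\la(u)=0$.
\end{defi}

The implicit function theorem excludes bifurcation wherever $L_\la$ is invertible. In the other direction, it is classical that a change of the Morse index between two invertible Hessians produces bifurcation \cite[Chapter 8]{MW}. For Fredholm Hessians of possibly infinite Morse index, an isolated singular parameter can be treated by a local reduction to the kernel, as in the work of Chow and Lauterbach \cite{CL} and Kielh\"ofer \cite{K}. The general criterion, with no condition on the set of singular parameters, is the non-vanishing of the spectral flow $\sfl(L,I)$ of Atiyah, Patodi and Singer \cite{APS}. It was found by Fitzpatrick, Pejsachowicz and Recht \cite{FPR}. Pejsachowicz and Waterstraat \cite{PW} extended it to continuous families and added an estimate for the number of bifurcation points. For a textbook account of the subject see \cite[Chapter 12]{DSW}.

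Besides the Lyapunov--Schmidt reduction, the proofs in \cite{FPR,PW} have three ingredients. The first is a cogredient parametrix, obtained from a fiber bundle argument, which turns the Hessians into compact perturbations of a fixed symmetry. It is also a main step in the later equivariant generalization \cite{IJSW}. The second is a Galerkin approximation, together with estimates showing that in high dimension the reduced Hessians still record the spectral flow. The third is a continuation theorem, for critical groups in \cite{FPR} and for the Conley index in \cite{PW}.

Our proof needs none of the three. The first two serve to find a single subspace on which to reduce for all $\la$. We let the subspace move instead. It follows the eigenvectors with small eigenvalues, and when the meaning of ``small'' has to change, we hold $\la$ fixed and rotate the old subspace into the new one. The spectral flow then telescopes to a difference of two Morse indices. In place of the third ingredient we use the sets $\{\phi\le\beta\}$ and $\{\phi\le-\beta\}$, where $\phi$ is the reduced function and $\beta$ is a small bump function. Following the gradient flow for a short time is enough to compare these pairs at nearby parameters. What we take for granted is basic spectral theory, the inverse function theorem, the local flow of a $C^1$ vector field, and elementary singular homology (homotopy invariance, excision, and the homology of a disc relative to its boundary).

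Several ideas are borrowed. The formula for the spectral flow is that of Phillips \cite{Ph}. The addition of a quadratic form in auxiliary variables, the use of a Lyapunov--Schmidt reduction and the final counting argument follow \cite{PW}. Patching spectral subspaces by finite dimensional modifications is in the spirit of the spectral sections of Melrose and Piazza \cite{MP}. Our pairs of sets are substitutes for those of Gromoll and Meyer \cite{GM} and Conley \cite{C}, and comparing pairs through maps given by the flow is the idea behind Conley's continuation theorem. Lowering a function by a bump near a critical point is familiar from \cite[\S3]{Mi}.

Section \ref{sec:mt} contains the statement, Section \ref{sec:sfl} recalls the spectral flow, and Section \ref{sec:bif} gives the proof.

\section{The main theorem}\label{sec:mt}

Let $\Sigma(L)$ be the set of those $\la\in I$ for which $L_\la$ is not invertible.

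\begin{theorem}\label{thm:bif}
Let $\psi\colon I\times U\to\R$ be a continuous family of $C^2$ functionals with $\nabla\psi_\la(0)=0$ for all $\la\in I$. Suppose that every $L_\la$ is Fredholm and that $L_a$ and $L_b$ are invertible.
\begin{itemize}
\item[i)] If $\sfl(L,I)\neq0$, then $\psi$ has a bifurcation point in $(a,b)$.
\item[ii)] If $\Sigma(L)$ is finite, or more generally has empty interior, then $\psi$ has at least $|\sfl(L,I)|/m$ bifurcation points in $(a,b)$, where $m=\max_{\la\in I}\dim\ker L_\la$.
\end{itemize}
\end{theorem}

If $m=0$, the spectral flow vanishes and the bound is read as $0$. For separable $H$, and with finite $\Sigma(L)$ in ii), this is \cite[Theorem 2.1]{PW}. The slightly weaker hypotheses require no extra work.

\section{The spectral flow}\label{sec:sfl}

A family of closed subspaces is called continuous if the corresponding orthogonal projections are norm continuous. We write $\mu(A)$ for the Morse index of a symmetric operator $A$ on a finite dimensional space. Eigenvalues are counted with multiplicity.

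Let $L$ be a continuous path of bounded self-adjoint Fredholm operators on $I$ with invertible ends. We call $\ve>0$ a \emph{window} on a subinterval if, on that subinterval, the spectral subspaces of $L_\la$ for $[-\ve,\ve]$ are finite dimensional and form a continuous family. Their common dimension is the \emph{rank} of the window. Given $\la_*\in I$, there is an $\ve>0$ such that $L_{\la_*}$ has no non-zero spectrum in $[-\ve,\ve]$. For $\la$ near $\la_*$ the numbers $\pm\ve$ remain in the resolvent set of $L_\la$. Hence $\ve$ is a window of rank $\dim\ker L_{\la_*}$ on a neighborhood of $\la_*$.

By compactness there is a partition $a=\la_0<\dots<\la_k=b$ with a window $\ve_i$ on each $I_i=[\la_{i-1},\la_i]$. For $\la\in I_i$, let $E_i(\la)$ be the spectral subspace of $L_\la$ for $[-\ve_i,\ve_i]$, and let $n_i^+(\la)$ and $n_i^-(\la)$ be the numbers of positive and of negative eigenvalues of $L_\la$ on $E_i(\la)$. The spectral flow is
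\begin{equation}\label{sf}
\sfl(L,I)=\sum_{i=1}^k\big(n_i^-(\la_{i-1})-n_i^-(\la_i)\big).
\end{equation}
This is the definition of \cite{Ph}, written with negative instead of non-negative eigenvalues. It is independent of the choices made and additive under subdivision of $I$.

We also recall that a continuous path of subspaces $X_t$, $0\le t\le 1$, can be written as
\begin{equation}\label{transport}
X_t=O_tX_0,\qquad O_t \text{ orthogonal and norm continuous in } t,\qquad O_0=\Id .
\end{equation}
Indeed, if $P,Q$ are orthogonal projections with $\|P-Q\|<1$, then the orthogonal operator $(QP+(\Id-Q)(\Id-P))(\Id-(P-Q)^2)^{-1/2}$ maps the range of $P$ onto that of $Q$ \cite[Chapter I, \S\S4.6, 6.8]{Kato}. It suffices to apply this on short subintervals.

\begin{rem}
In \cite{FPR,PW} the spectral flow is constructed differently. That it satisfies \eqref{sf} follows at once from its usual properties: it is invariant under homotopies with invertible ends, is additive under concatenation and direct sums, vanishes on paths of isomorphisms, and equals $\mu(L_a)-\mu(L_b)$ in finite dimensions. Take $0<\delta<\min\ve_i$ such that no $L_{\la_i}$ has spectrum in $[-\delta,0)$. Then $\sfl(L,I)=\sum_i\sfl(L+\delta\,\Id,I_i)$. On $I_i$, conjugate $L+\delta\,\Id$ by the operators \eqref{transport} belonging to $E_i$. This gives a homotopic path, which is the direct sum of a path of isomorphisms and a finite dimensional path whose ends have Morse indices $n_i^-(\la_{i-1})$ and $n_i^-(\la_i)$.
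\end{rem}

\section{Proof of Theorem \ref{thm:bif}}\label{sec:bif}

We make room by passing to $\hat H=H\oplus\ell^2\oplus\ell^2$ and
\[
\hat\psi_\la(u,v,w)=\psi_\la(u)+\tfrac12\|v\|^2-\tfrac12\|w\|^2,\qquad \hat L_\la=L_\la\oplus\Id\oplus(-\Id).
\]
This does not change the bifurcation points. Let $\hat H_\la^+$ and $\hat H_\la^-$ be the positive and the negative spectral subspace of $\hat L_\la$. A finite dimensional subspace $X\subset\hat H$ will be called \emph{adapted to $\la$} if
\[
X=X^-\oplus\ker\hat L_\la\oplus X^+\qquad\text{with}\quad X^\pm\subset\hat H_\la^\pm .
\]
It is not required to be invariant under $\hat L_\la$, and this is what allows us to move it.

\begin{lemma}\label{lem:path}
There is a continuous path $(\la(t),X_t)$, $0\le t\le1$, with $\la(0)=a$, $\la(1)=b$ and $X_t$ adapted to $\la(t)\in I$, such that $X_0$ and $X_1$ are invariant under $\hat L_a$ and $\hat L_b$ respectively, and
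\begin{equation}\label{tele}
\sfl(L,I)=\mu(\hat L_a|_{X_0})-\mu(\hat L_b|_{X_1}).
\end{equation}
\end{lemma}

\begin{proof}
Starting from sufficiently large $d_1^\pm$, define integers $d_i^\pm\ge0$ recursively by
\begin{equation}\label{match}
n_i^\pm(\la_i)+d_i^\pm=n_{i+1}^\pm(\la_i)+d_{i+1}^\pm,\qquad 1\le i<k.
\end{equation}
Regard $\R^d$ as a subspace of $\ell^2$ and put
\[
V_i(\la)=E_i(\la)\oplus\R^{d_i^+}\oplus\R^{d_i^-}\subset\hat H,\qquad \la\in I_i .
\]
This space depends continuously on $\la$, is invariant under $\hat L_\la$, and is adapted to $\la$ with $\dim V_i(\la)^\pm=n_i^\pm(\la)+d_i^\pm$.

By \eqref{match}, the subspaces $V_i(\la_i)^+$ and $V_{i+1}(\la_i)^+$ of $\hat H^+_{\la_i}$ have the same dimension. Hence the first can be continuously rotated into the second inside their finite dimensional sum. The same holds for the negative parts. Thus $V_i(\la_i)$ is joined to $V_{i+1}(\la_i)$ by a path of subspaces adapted to $\la_i$.

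Now follow $V_1(\la)$ over $I_1$, rotate with $\la=\la_1$ fixed, follow $V_2(\la)$ over $I_2$, and so on. This path leads from $(a,V_1(a))$ to $(b,V_k(b))$. If we add $d_i^-$ to both terms of the $i$-th summand in \eqref{sf}, then by \eqref{match} the sum telescopes to $(n_1^-(a)+d_1^-)-(n_k^-(b)+d_k^-)$. This is \eqref{tele}.
\end{proof}

Next we carry out the Lyapunov--Schmidt reduction along this path.

\begin{lemma}\label{lem:red}
On a neighborhood of $0$ in $X_0$ there is a continuous family of $C^2$ functions $\phi_t$, $0\le t\le1$, with $\nabla\phi_t(0)=0$, such that:
\begin{itemize}
\item[i)] if $t$ is a bifurcation point of $\phi$, then $\la(t)$ is a bifurcation point of $\psi$;
\item[ii)] the Hessians $A_0,A_1$ of $\phi_0,\phi_1$ at $0$ are invertible and $\mu(A_0)-\mu(A_1)=\sfl(L,I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_t$ be the orthogonal projection onto $X_t$. For $z$ near $0$ in $\hat H$ put
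\[
F_t(z)=P_tz+(\Id-P_t)\nabla\hat\psi_{\la(t)}(z).
\]
With respect to $X_t\oplus X_t^\perp$ the derivative $DF_t(0)$ is triangular, with diagonal entries $\Id$ and $C=(\Id-P_t)\hat L_{\la(t)}|_{X_t^\perp}$. Since $X_t$ is adapted, $X_t^\perp=Y^-\oplus Y^+$ with $Y^\pm\subset\hat H^\pm_{\la(t)}$, and $C$ preserves $Y^\pm$. Since $\hat L_{\la(t)}$ is Fredholm, there is a $c>0$ with $\pm\ip{Cy}{y}=\pm\ip{\hat L_{\la(t)}y}{y}\ge c\|y\|^2$ on $Y^\pm$. So $C$ is invertible, and with it $DF_t(0)$.

We apply the inverse function theorem with a continuous parameter, that is, the uniform contraction principle for $z\mapsto z-DF_t(0)^{-1}(F_t(z)-y)$. As $[0,1]$ is compact, it provides local inverses $F_t^{-1}$ on a common ball about $0$, with $F_t^{-1}(0)=0$, such that $F_t^{-1}(y)$ and its derivative in $y$ are continuous in $(t,y)$. By \eqref{transport} there is a continuous path of linear isometries $T_t\colon X_0\to\hat H$ with range $X_t$. For small $x\in X_0$ define
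\[
z_t(x)=F_t^{-1}(T_tx),\qquad \phi_t(x)=\hat\psi_{\la(t)}(z_t(x)).
\]
The equation $F_t(z_t(x))=T_tx$ says that
\begin{equation}\label{ls}
P_tz_t(x)=T_tx\qquad\text{and}\qquad\nabla\hat\psi_{\la(t)}(z_t(x))\in X_t .
\end{equation}
In particular $P_tDz_t(x)=T_t$, and the chain rule gives
\begin{equation}\label{grad}
\nabla\phi_t(x)=Dz_t(x)^*P_t\nabla\hat\psi_{\la(t)}(z_t(x))=T_t^*\,\nabla\hat\psi_{\la(t)}(z_t(x)).
\end{equation}
Hence $\phi$ is a continuous family of $C^2$ functions with $\nabla\phi_t(0)=0$. As $T_t^*$ is injective on $X_t$, \eqref{ls} and \eqref{grad} show that $z_t$ takes non-zero critical points of $\phi_t$ to non-zero critical points of $\hat\psi_{\la(t)}$. Since $z_t(x)$ is continuous in $(t,x)$ and $z_t(0)=0$, this proves i).

For $t=0,1$ the space $X_t$ is invariant under $\hat L_{\la(t)}$, so $DF_t(0)$ is the identity on $X_t$ and $Dz_t(0)=T_t$. Then \eqref{grad} gives $A_t=T_t^*\hat L_{\la(t)}T_t$, which is conjugate to the invertible operator $\hat L_{\la(t)}|_{X_t}$. Now ii) follows from \eqref{tele}.
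\end{proof}

It remains to treat the finite dimensional case. The statement is classical; we prove it directly.

\begin{prop}\label{prop:fin}
Let $\phi_t$, $0\le t\le1$, be a continuous family of $C^2$ functions near $0\in\R^n$ with $\nabla\phi_t(0)=0$, and let the Hessians $A_0,A_1$ of $\phi_0,\phi_1$ at $0$ be invertible. If $\phi$ has no bifurcation point, then $\mu(A_0)=\mu(A_1)$.
\end{prop}

\begin{proof}
Subtracting constants, we assume $\phi_t(0)=0$. For $j=0,1$ let $Q_j(x)=|x^+|^2-|x^-|^2$, where $x^\pm$ are the components of $x$ in the positive and the negative spectral subspace of $A_j$. Every convex combination of $\phi_j$ and $Q_j$ has an invertible Hessian at $0$. Attaching these two segments to the family therefore creates no bifurcation point, and we may assume that $\phi_j=Q_j$. Let $B_r$ be the closed ball of radius $r$ about $0$. Replacing $\phi_t(x)$ by $\rho^{-2}\phi_t(\rho x)$ with $\rho$ small, we may also assume, by compactness of $[0,1]$, that every $\phi_t$ is defined near $B_3$ and has no critical point in $B_3\setminus\{0\}$.

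Fix a smooth function $\omega\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put $\beta(x)=\eta\,\omega(|x|^2)$. Since $\nabla\beta$ vanishes on $B_{1/2}$, we can take $\eta>0$ so small that
\begin{equation}\label{small}
\eta\,|\omega'|<1\qquad\text{and}\qquad|\nabla\beta|<|\nabla\phi_t|\ \text{ on } B_3\setminus\{0\}\ \text{ for all }t .
\end{equation}
For $r=1,2,3$ consider the pair of spaces
\[
W_t^r=\big(B_r\cap\{\phi_t-\beta\le0\},\ B_r\cap\{\phi_t+\beta\le0\}\big).
\]
Its two members agree on the open set $\{|x|^2>\frac12\}$, so the part outside $B_1$ can be excised. Thus inclusion induces isomorphisms in singular homology
\begin{equation}\label{exc}
H_q(W_t^1)\cong H_q(W_t^r),\qquad r=2,3 .
\end{equation}

We first compute these groups for $t=j\in\{0,1\}$. By the first inequality in \eqref{small}, the functions $Q_j\pm\beta$ are strictly increasing in $|x^+|$ and strictly decreasing in $|x^-|$. Shrinking $x^+$ to $0$ therefore deforms $W_j^1$ onto its intersection with $\{x^+=0\}$. This intersection has the form $(D,\,D\cap\{|x|\ge r_0\})$, where $D$ is the unit disc of dimension $\mu(A_j)$ and $0<r_0<1$. Hence
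\begin{equation}\label{ends}
H_q(W_j^1)\neq0\quad\text{if and only if}\quad q=\mu(A_j).
\end{equation}

We now compare nearby parameters. Let $g_t^\tau$ be the time $\tau$ map of the local flow of $-\nabla\phi_t$; it is continuous in $(t,\tau,x)$. Choose $\theta>0$ with $\theta|\nabla\phi_t|<1$ on $B_3$ for all $t$. Then, for $0\le\tau\le\theta$, the map $g_t^\tau$ sends $B_1$ into $B_2$ and $B_2$ into $B_3$. Let $f_t$ stand for either of the functions $\phi_t\pm\beta$. By the second inequality in \eqref{small}, $\ip{\nabla f_t}{\nabla\phi_t}>0$ on $B_3\setminus\{0\}$, so $f_t$ decreases strictly along non-constant orbits in $B_3$. Moreover $f_t(0)=\pm\eta\neq0$. Consequently the compact set
\[
\big\{(s,s',t,x)\in[0,1]^3\times B_2:\ f_s(x)\le0\le f_{s'}(g_t^\theta(x))\big\}
\]
contains no point with $s=s'=t$. So there is a $\delta>0$, valid for both signs, such that it contains no point with $|s-t|+|s'-t|<\delta$. Whenever $|s-t|<\delta$, we thus have maps of pairs
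\[
W_t^1\xrightarrow{\ g_t^\theta\ }W_s^2\xrightarrow{\ g_t^\theta\ }W_t^3 .
\]
Their composite is homotopic to the inclusion through the maps of pairs $g_t^\tau$, $0\le\tau\le2\theta$. By \eqref{exc} it induces an isomorphism in homology, and this isomorphism factors through $H_q(W_s^2)\cong H_q(W_s^1)$. Therefore $H_q(W_t^1)\ne0$ implies $H_q(W_s^1)\neq0$.

Take $q=\mu(A_0)$ and go from $0$ to $1$ in steps shorter than $\delta$. By \eqref{ends} we obtain $H_q(W_1^1)\neq0$, and hence $q=\mu(A_1)$.
\end{proof}

We can now prove the theorem. If $\sfl(L,I)\ne0$, then by Proposition \ref{prop:fin} the family $\phi$ of Lemma \ref{lem:red} has a bifurcation point, and hence so does $\psi$. Bifurcation points of $\psi$ lie in $(a,b)$ because $L_a$ and $L_b$ are invertible. This is assertion i).

For ii) we count as in \cite{PW}, reading the local bound off \eqref{sf} as in \cite[Lemma 2.2]{GPW}. We may assume that the number $N$ of bifurcation points is finite. As $\Sigma(L)$ has empty interior, these points lie in the interiors of $N$ disjoint closed subintervals of $(a,b)$ with ends outside $\Sigma(L)$, each so short that it has a window of rank at most $m$. By \eqref{sf} with $k=1$, the spectral flow over such an interval is a difference of two integers between $0$ and $m$. The remaining intervals contain no bifurcation point, so the spectral flow over each of them vanishes by i). Adding up, we get $|\sfl(L,I)|\le Nm$. \qed

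\end{document}
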